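\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true, urlcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sh}{\mathbf{H}}
\newcommand{\tls}{t_{\operatorname{LS}}}

\title{Log-Sobolev for random monotone sets by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oliveira Santos, Tripathi and Youssef proved that the walk on $\{0,1\}^n$ censored to a uniformly random monotone set has, with high probability, a logarithmic Sobolev constant of order $n$. We give a short proof of their theorem. A random reflection maps the whole cube onto any monotone set whose boundary lies in the middle layers, and reduces the inequality on that set to the one on the cube. No inequality for Hamming layers or Hamming caps is needed.

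We also give a short proof that the boundary of a random monotone set does lie in the middle layers, a fact previously quoted from Korshunov's solution of Dedekind's problem. The only results we quote are the inequalities of Gross and Shearer.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hypercontractivity, Gaussian concentration and the $O(n\log n)$ mixing of the lazy walk on the Boolean cube $\Omega_n=\{0,1\}^n$ all follow from one estimate, the logarithmic Sobolev inequality \cite{Gross,DSC96,BLM}. It is therefore useful to know which subsets of the cube inherit it.

Write $x\preceq y$ when $x_i\le y_i$ for all $i$, and call $A\subseteq\Omega_n$ \emph{monotone} if it is closed upwards for this order. The \emph{censored walk} on $A$ resamples a uniformly chosen coordinate and rejects the move if it leads out of $A$. Let $\pi_A$ be the uniform measure on $A$ and $\Ecal_A$ the Dirichlet form of this walk. We are interested in the optimal constant $\tls(A)$ in
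$$
\Ent_{\pi_A}(f^2)\le \tls(A)\,\Ecal_A(f,f),\qquad f:A\to\R .
$$
On the full cube it is of order $n$.

Ding and Mossel \cite{DM14} asked whether the censored walk mixes in time $O(n\log n)$ on every monotone set of density bounded below. Fei and Ferreira Pinto \cite{FFP25} obtained a Poincar\'e constant of order $n$ for such sets, and Chen \cite{Chen26} recently answered the question positively. The logarithmic Sobolev constant behaves differently. Oliveira Santos, Tripathi and Youssef \cite{OSTY26} found dense monotone sets on which it is of order $n^2$, and showed that it is nevertheless of order $n$ for almost all monotone sets. We give a simpler proof of the latter result, their Theorem~1.1, with explicit constants.

\begin{theorem}\label{thm:main}
Let $A_n$ be uniformly distributed over the monotone subsets of $\Omega_n$. For all sufficiently large $n$,
$$
\Prob\big(n/2\le \tls(A_n)\le 2000\,n\big)\ge 1-2^{\,n+1-n^2/48}.
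$$
\end{theorem}

The argument of \cite{OSTY26}, the only earlier one we know of, has three stages. It first treats the Hamming caps $\{x:|x|\ge s\}$, by splitting the entropy along the layers and applying in each layer the Lee--Yau inequality for the Bernoulli--Laplace model \cite{LY98}. It then passes to sets sandwiched between two nearby caps by repeated harmonic extension. Last, it quotes Korshunov's theorem \cite{Kor81,Kor03} that $A_n$ is such a set with high probability.

We replace the first two stages by a single map (Theorem~\ref{thm:sandwich}). Order the coordinates at random, and send each $x\notin A$ to roughly the opposite layer $n-|x|$ by turning its first zeros into ones. Edges of the cube become paths of bounded length in $A$, and by symmetry these paths load all edges of a given level equally. So every function on $A$ extends to the cube with comparable energy, and the inequality on the cube applies. Extending a function and then restricting the entropy is also how \cite{OSTY26} passes from a cap to $A$, and bounding energies by paths is the comparison method of \cite{DSC93}. The closest relatives of our map are those which move points along a fixed symmetric chain decomposition, such as the bi-Lipschitz bijection of Benjamini, Cohen and Shinkar between the cube and a Hamming ball \cite{BCS14}; see also \cite{RS15,JS18}.

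Together with Korshunov's theorem, this already proves the result of \cite{OSTY26}. That theorem, however, comes from the long asymptotic enumeration of monotone sets, and its later proofs rely on graph containers \cite{Sap91,JMP24}. We show that the part needed here follows from two short lemmas. One is a chessboard estimate, proved by the reflection positivity method of \cite{FILS78} (see \cite[Section 5.3]{Bis09}), with the foldings that Conlon and Lee \cite{CL17} use for finite reflection groups. The other adapts Kahn's entropy count of antichains \cite{Kahn02}. We have not seen the two combined for this purpose. The conclusion itself is known, even with an error $e^{-\Omega(n^2)}$ \cite[Theorem 1.7]{JMP24}. We do not reprove the other results of \cite{OSTY26}, on small caps and on worst-case sets.

Section~\ref{sec:prelim} fixes notation and states the two quoted inequalities and the structural result. Section~\ref{sec:sandwich} constructs the reflection and deduces Theorem~\ref{thm:main}. Section~\ref{sec:structure} proves the structural result, and may be skipped by a reader content to quote Korshunov and obtain probability $1-o(1)$.

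\section{Preliminaries}\label{sec:prelim}

Let $|x|=\sum_ix_i$ be the weight of $x\in\Omega_n$. The layers and the caps are
$$
E_k=\{x:|x|=k\},\qquad H_s=\{x:|x|\ge s\}.
$$
An \emph{edge} is a pair $(x,y)$ with $x\preceq y$ and $|y|=|x|+1$. For $0\le k\le n-1$, let $L_k$ be the set of edges with $|x|=k$, so that $|L_k|=n\binom{n-1}{k}$. For $f:A\to\R$, set
$$
D_A(f)=\sum_{\substack{(x,y)\text{ edge}\\ x,y\in A}}\big(f(x)-f(y)\big)^2 .
$$
The censored walk moves to each neighbor in $A$ with probability $1/(2n)$, whence
$$
\Ecal_A(f,f)=\frac{D_A(f)}{2n|A|}.
$$

As usual, $\Ent_\pi(g)=\E_\pi[g\log g]-\E_\pi [g]\log\E_\pi [g]$. \emph{Gross's inequality} (\cite{Gross}, \cite[Theorem 5.1]{BLM}) states that $2^n\Ent_{\pi_{\Omega_n}}(F^2)\le D_{\Omega_n}(F)$ for every $F:\Omega_n\to\R$. In the formula
$$
|A|\Ent_{\pi_A}(F^2)=\inf_{c>0}\sum_{x\in A}\Big(F(x)^2\log\frac{F(x)^2}{c}-F(x)^2+c\Big)
$$
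all the summands are nonnegative, so the left side increases with $A$. Consequently,
\begin{equation}\label{eq:gross}
|A|\Ent_{\pi_A}(f^2)\le D_{\Omega_n}(F)\qquad\text{whenever $F:\Omega_n\to\R$ extends $f:A\to\R$.}
\end{equation}

In Section~\ref{sec:structure} we also use the Shannon entropy $\Sh$, measured in bits, and \emph{Shearer's inequality} \cite{CGFS86}. Let $B$ be a random subset of a finite set $V$, and let $Y$ be a discrete random variable. If every element of $V$ lies in exactly $k$ of the sets $U_1,\dots,U_p\subseteq V$, then
\begin{equation}\label{eq:shearer}
k\,\Sh(B\mid Y)\le\sum_{i=1}^p\Sh(B\cap U_i\mid Y).
\end{equation}

Finally, here is the form of Korshunov's theorem that we prove in Section~\ref{sec:structure}. From now on, $m=\lfloor n/2\rfloor$.

\begin{proposition}[Random monotone sets are sandwiched]\label{prop:structure}
For $n\ge9$,
$$
\Prob\big(H_{n-m+3}\subseteq A_n\subseteq H_{m-3}\big)\ge1-2^{\,n+1-n^2/48}.
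$$
\end{proposition}

\section{Log-Sobolev inequality by random reflection}\label{sec:sandwich}

This section establishes the following deterministic bound.

\begin{theorem}[LSI for sandwiched sets]\label{thm:sandwich}
Let $n/2<r\le n-1$ be an integer, and put $w=2r-n$ and $\beta=\big(\frac r{n-r}\big)^w$. Every monotone set $A$ with $H_r\subseteq A\subseteq H_{n-r}$ satisfies
$$
\tls(A)\le 38\,\beta w^2\, n .
$$
\end{theorem}

Let $\sigma$ be a uniformly random ordering of the coordinates. For $|x|\le\ell\le n$, let $x^{\ell}\in E_\ell$ be obtained from $x$ by turning its first $\ell-|x|$ zeros, in the order $\sigma$, into ones. The same ordering is used for all $x$.

\begin{lemma}[Lifting an edge]\label{lem:lift}
Let $0\le k<\ell\le n-1$ and $(x,y)\in L_k$. Then $(x^\ell,y^{\ell+1})$ and $(y^\ell,y^{\ell+1})$ belong to $L_\ell$. If $(x,y)$ is uniform in $L_k$ and independent of $\sigma$, each of them is uniform in $L_\ell$.
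\end{lemma}

\begin{proof}
Each of the first $\ell-k$ zeros of $x$ is either a one of $y$ or among the first $\ell-k$ zeros of $y$. Hence $x^\ell\preceq y^{\ell+1}$, and clearly $y^\ell\preceq y^{\ell+1}$. When $(x,y)$ is uniform, the law of either edge is invariant under permutations of the coordinates, which act transitively on $L_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
For $0\le k<r$, define the reflected level and a window of levels below it by
$$
\rho(k)=\max\{r,\,n-1-k\},\qquad I_k=\{\ell>k:\ \rho(k)-w\le\ell\le\rho(k)\}.
$$
Note that $\rho(k)\in I_k$. Since $H_r\subseteq A$, we may define a random map $R:\Omega_n\to A$ by
$$
R(x)=\begin{cases}x,&x\in A,\\ x^{\rho(|x|)},&x\notin A.\end{cases}
$$
Given $f:A\to\R$, we estimate the mean energy of its extension $F=f\circ R$. For an edge $(u,v)$, let $g(u,v)=(f(u)-f(v))^2$ if $u,v\in A$, and $g(u,v)=0$ otherwise. Let $G_\ell$ be the sum of $g$ over $L_\ell$, so that $\sum_\ell G_\ell=D_A(f)$.

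By monotonicity, the edges $(x,y)$ with $x\in A$ contribute exactly $D_A(f)$ to $D_{\Omega_n}(F)$. Consider an edge $(x,y)\in L_k$ with $x\notin A$, so that $k<r$. Then $R(y)=y^b$ for some $b\in I_k$. Indeed, if $y\notin A$, then $b=\rho(k+1)\in\{\rho(k)-1,\rho(k)\}$. If $y\in A$, then $b=k+1$ lies between $n-r=r-w$ and $r$, and $\rho(k)=r$. By Lemma~\ref{lem:lift},
$$
R(y)=y^b,\ y^{b+1},\ \dots,\ y^{\rho(k)+1},\ x^{\rho(k)}=R(x)
$$
is a walk of at most $w+2$ steps, and it stays in $A$ because $A$ is monotone. The Cauchy--Schwarz inequality gives
$$
\big(F(x)-F(y)\big)^2\le(w+2)\sum_{\ell\in I_k}\Big(g(x^\ell,y^{\ell+1})+g(y^\ell,y^{\ell+1})\Big).
$$
The right side is defined and nonnegative for every $(x,y)\in L_k$, whether or not $x\in A$. We sum it over all of $L_k$ and average over $\sigma$ using Lemma~\ref{lem:lift}, to get
\begin{equation}\label{eq:load}
\E\, D_{\Omega_n}(F)\le D_A(f)+2(w+2)\sum_{k<r}\sum_{\ell\in I_k}\frac{|L_k|}{|L_\ell|}\,G_\ell .
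\end{equation}

Every ratio in \eqref{eq:load} is at most $\beta$. If $k<n-r$, then $k<\ell\le n-1-k$, so $\binom{n-1}k\le\binom{n-1}\ell$. Otherwise $n-r\le k<\ell\le r$, and the ratio is a product of at most $w$ factors $|L_j|/|L_{j+1}|=\frac{j+1}{n-1-j}\le\frac r{n-r}$. Moreover, $0\le\rho(k)-(n-1-k)\le w$, so $\ell\in I_k$ forces $|\ell-(n-1-k)|\le w$. Thus each $G_\ell$ appears at most $2w+1$ times, and since $w,\beta\ge1$,
$$
\E\, D_{\Omega_n}(F)\le\big(1+2(w+2)(2w+1)\beta\big)D_A(f)\le19\,\beta w^2D_A(f).
$$
As \eqref{eq:gross} holds for every $\sigma$ and $D_A(f)=2n|A|\,\Ecal_A(f,f)$, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work on the event of Proposition~\ref{prop:structure} and apply Theorem~\ref{thm:sandwich} with $r=n-m+3$. Here $w\le7$ and $\beta\to1$, so $\tls(A_n)\le2000\,n$ for large $n$.

For the lower bound, let $f$ be the indicator of a point of $A_n$. Then $\Ent_{\pi_{A_n}}(f^2)=|A_n|^{-1}\log|A_n|$ and $D_{A_n}(f)\le n$, which gives $\tls(A_n)\ge2\log|A_n|$. Since $|A_n|\ge|H_r|\ge2^{m-3}$, this exceeds $n/2$ for large $n$.
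\end{proof}

\section{The structure of random monotone sets}\label{sec:structure}

We now prove Proposition~\ref{prop:structure}. If $A_n$ contains a point of $E_{m-3}$, it contains the roughly $n^3/48$ points of $E_m$ above it. We show that each prescribed point of $E_m$ costs a factor $2^{-1/n}$ in probability. The first lemma reduces this to the case where the whole layer is prescribed, and the second treats that case. Write $N_k=\binom nk$.

\begin{lemma}[Chessboard estimate]\label{lem:chess}
For every $S\subseteq E_m$,
$$
\Prob(S\subseteq A_n)\le\Prob(E_m\subseteq A_n)^{|S|/N_m}.
$$
\end{lemma}

\begin{proof}
Put $q(S)=\Prob(S\subseteq A_n)$. Fix $i<n$, let $\tau$ swap the coordinates $i$ and $i+1$, and split $\Omega_n$ into $V_+,V_0,V_-$ according to the sign of $x_i-x_{i+1}$. Monotonicity is a constraint on each edge, and no edge joins $V_+$ to $V_-$. Moreover, $\tau$ preserves the order, fixes $V_0$ pointwise and exchanges $V_+$ with $V_-$. Hence, given $A_n\cap V_0$, the sets $A_n\cap V_+$ and $\tau(A_n\cap V_-)$ are independent and identically distributed. Define
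$$
S^\pm=(S\cap V_0)\cup(S\cap V_\pm)\cup\tau(S\cap V_\pm),\qquad
u_\pm=\Prob\big(S\cap(V_0\cup V_\pm)\subseteq A_n\ \big|\ A_n\cap V_0\big).
$$
Then $|S^+|+|S^-|=2|S|$, and by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:RP}
q(S)^2=\E[u_+u_-]^2\le\E[u_+^2]\,\E[u_-^2]=q(S^+)\,q(S^-).
\end{equation}

Let $\theta>0$ be the maximum of $q(S)^{1/|S|}$ over nonempty $S\subseteq E_m$. Thus $q(S)\le\theta^{|S|}$ for all $S\subseteq E_m$, and we call $S$ \emph{tight} if equality holds. It suffices to show that $E_m$ is tight.

By \eqref{eq:RP}, if $S$ is tight then so is $S^+$. But $S^+=\varphi_i^{-1}(S)$, where $\varphi_i:E_m\to E_m$ puts the coordinates $i$ and $i+1$ in decreasing order. So tightness is preserved by taking the preimage under any composition of the maps $\varphi_i$. One such composition, bubble sort, sends all of $E_m$ to $z=(1,\dots,1,0,\dots,0)$. By symmetry some tight set contains $z$, and its preimage is $E_m$.
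\end{proof}

\begin{lemma}[Cost of a full middle layer]\label{lem:full}
For $n\ge9$, we have $\Prob(E_m\subseteq A_n)\le2^{-N_m/n}$.
\end{lemma}

\begin{proof}
Let $B$ be uniform among the monotone sets containing $E_m$. There are $2^{\Sh(B)}$ such sets. There are at least $2^{N_m}$ monotone sets in all, since any subset of $E_m$ may be added to $H_{m+1}$. It is therefore enough to prove that $\Sh(B)\le N_m-N_m/n$.

Let $B_k=B\cap E_k$, and let $U(x)$ be the set of upper neighbors of $x$. Call $x$ \emph{eligible} if $U(x)\subseteq B$. Every point of $B$ is eligible, and $B_{k+1}$ determines which points of $E_k$ are eligible. By symmetry, all points of $E_k$ are eligible with the same probability $a_k$.

Fix $1\le k\le m-1$ and $x\in E_{k-1}$, and put $d_k=|U(x)|=n-k+1$. Given $B_{k+1}$, we describe $B\cap U(x)$ by first saying whether $x$ is eligible. If it is, then $B\cap U(x)=U(x)$, and all $d_k$ points of $U(x)$ are eligible. If it is not, we spend one bit on each eligible point of $U(x)$. The expected number of these bits is thus $d_ka_k-d_ka_{k-1}$, and
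$$
\Sh\big(B\cap U(x)\mid B_{k+1}\big)\le h(a_{k-1})+d_k(a_k-a_{k-1}),
$$
where $h$ is the binary entropy function. The sets $U(x)$, $x\in E_{k-1}$, cover each point of $E_k$ exactly $k$ times. Also $N_{k-1}/k=N_k/d_k$, so that
\begin{equation}\label{eq:gap}
N_k-N_{k-1}=(n-2k+1)\,N_k/d_k .
\end{equation}
Shearer's inequality \eqref{eq:shearer} now yields
\begin{align*}
\Sh(B_k\mid B_{k+1})&\le N_k(a_k-a_{k-1})+\frac{N_k}{d_k}\,h(a_{k-1})\\
&=N_ka_k-N_{k-1}a_{k-1}+\frac{N_k}{d_k}\Big(h(a_{k-1})-(n-2k+1)a_{k-1}\Big)\\
&\le N_ka_k-N_{k-1}a_{k-1}+\frac{N_m}{d_m}\,2^{2k-n}.
\end{align*}
The last step uses $N_k/d_k\le N_m/d_m$ and the bound $h(a)-ta\le\log_2(1+2^{-t})\le2^{1-t}$, which follows from the concavity of the logarithm.

Sum over $1\le k\le m-1$ and add $\Sh(B_0\mid B_1)\le a_0=N_0a_0$. The terms $N_ka_k$ telescope, and $\sum_{k<m}2^{2k-n}\le1/3$. By the chain rule and \eqref{eq:gap} with $k=m$,
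$$
\Sh(B)\le\sum_{k=0}^{m-1}\Sh(B_k\mid B_{k+1})\le N_{m-1}+\frac{N_m}{3d_m}\le N_m-\frac{2N_m}{3d_m}.
$$
This is the required bound, because $d_m\le(n+3)/2\le2n/3$ for $n\ge9$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
For $x\in E_{m-3}$, the set $S=\{y\in E_m:x\preceq y\}$ has $\binom{n-m+3}3\ge n^3/48$ elements. Lemmas~\ref{lem:chess} and~\ref{lem:full} give
$$
\Prob(x\in A_n)\le\Prob(S\subseteq A_n)\le2^{-|S|/n}\le2^{-n^2/48}.
$$
Hence, except with probability at most $2^{n-n^2/48}$, the set $A_n$ misses $E_{m-3}$, and then $A_n\subseteq H_{m-3}$ by monotonicity. The set $\{(1,\dots,1)-x:\ x\notin A_n\}$ is also a uniformly random monotone set, so the same bound applies to it. It misses $E_{m-3}$ exactly when $H_{n-m+3}\subseteq A_n$. Adding the two exceptional probabilities finishes the proof.
\end{proof}

\end{document}
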